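\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RE}{\mathbb R}
\newcommand{\phireg}{\phi_{reg}}
\newcommand{\uno}{{\mathsf 1}}
\newcommand{\vv}{\vskip5pt\noindent}
\newcommand{\sect}[1]{\vskip20pt\noindent{\sf #1}\par\nobreak\vskip5pt\noindent\ignorespaces}
\newcommand{\qed}{\hfill$\square$\par}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sf A SHORT CONSTRUCTION OF THE FINITE ENERGY FLOW}
\centerline{\sf FOR WAVE EQUATIONS WITH POINT INTERACTIONS}
\vskip 30pt

\noindent
Given a point interaction of strength $\alpha\in\RE$ in three dimensions, we give a short proof of the theorem of Bertini, Noja and Posilicano that the associated wave equation defines a strongly continuous group on the space of finite energy states. Every such state is the sum of a square integrable state and of a state in the domain of the wave generator, and Duhamel's formula then gives the flow. The argument is the same for all $\alpha$ and needs no conserved scalar product on the finite energy space.

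\sect{I. INTRODUCTION.}
The idea is already visible for the free wave equation on $\RE^3$. Its solution with initial data $(\phi,0)$ can be written, after Fourier transform, as
$$
\hat\phi(t,k)=\hat\phi(k)+(\cos t|k|-1)\,\hat\phi(k)\,.
$$
If $\nabla\phi\in L^2$, the last term is in $L^2$ even when $\phi$ is not, because $|\cos t|k|-1|\le|t||k|$. Thus the part of a finite energy state that fails to be square integrable does not move. One can subtract it and evolve the rest in the usual Sobolev spaces.

We apply this remark to the equation
\begin{equation}
\ddot\phi=\Delta_\alpha\phi\,,
\end{equation}
where $\Delta_\alpha$ is the Laplacian with a point interaction of strength $\alpha$ at the origin (see [2]). For square integrable data, (1) was solved by Noja and Posilicano [3]; we write $U^t_\alpha$ for the resulting group and $W_\alpha$ for its generator. Bertini, Noja and Posilicano [1] introduced the corresponding operator $\bar W_\alpha$ on the larger space of finite energy states. Their main result, [1, thm.~3.1], on which their study of the symplectic structure and of scattering rests, says that $\bar W_\alpha$ is the closure of $W_\alpha$ and generates a group extending $U^t_\alpha$. This is the theorem we prove.

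The obstacle is that the energy is degenerate when $\alpha=0$ and indefinite when $\alpha<0$, so it cannot serve as a norm, as it does in the abstract theory of [4], [5]. The proof in [1] therefore has three cases. For $\alpha>0$ the operator is skew-adjoint. For $\alpha=0$ and for $\alpha<0$ eigenvectors are first split off, and what remains is skew-adjoint for two further scalar products. An approximation argument then identifies the closure of $W_\alpha$. Later, Posilicano [6] constructed such generators in an abstract setting by a Kre\u\i n-type resolvent formula, under a positivity hypothesis which here means $\alpha>0$. The representation of solutions by retarded potentials in [3], [7], [8] concerns square integrable data.

We replace all three cases by the single formula (9) below. Subtracting a regular background from the data and using Duhamel's formula is a classical device; G\'erard [9] and Gallo [10] use it for Schr\"odinger equations with data not vanishing at infinity. The closest decomposition we know of for wave equations is [6, lemma~2.1], which concerns the spaces of the unperturbed nonnegative operator. What we add is a choice of background satisfying the boundary condition at the origin, and the observation that this choice yields the whole theorem, including the domain of the generator and the core.

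In section II we give the definitions and, so that nothing from [1] is assumed, a proof of the known result for square integrable data. In section III we construct the flow and prove the theorem. Section IV contains three remarks, which are not needed for the proof.

\sect{II. PRELIMINARIES.}
All function spaces are real and over $\RE^3$; $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2$. Let $\bar H^1$ be the completion of $C_0^\infty$ in the norm $\|\nabla u\|_2$, i.e. the space of those $u$ for which $\hat u$ is a function with $|k|\hat u\in L^2$. Put $\bar H^2:=\{u\in\bar H^1:\Delta u\in L^2\}$. Then $\bar H^j\cap L^2$ is the usual Sobolev space $H^j$. If $u\in\bar H^2$ then $\hat u\in L^1$ by the Cauchy--Schwarz inequality, so $u$ is continuous.

For $\lambda>0$ let
$$
G(x):=\frac1{4\pi|x|}\,,\qquad G_\lambda(x):=\frac{e^{-\sqrt\lambda|x|}}{4\pi|x|}\,.
$$
Their Fourier transforms are $(2\pi)^{-3/2}|k|^{-2}$ and $(2\pi)^{-3/2}(|k|^2+\lambda)^{-1}$. Hence $G\notin\bar H^1$, $G_\lambda\in L^2\setminus H^1$,
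\begin{equation}
G-G_\lambda\in\bar H^2\,,\qquad -\Delta(G-G_\lambda)=\lambda G_\lambda\,,\qquad (G-G_\lambda)(0)=\frac{\sqrt\lambda}{4\pi}\,,
\end{equation}
and
\begin{equation}
\langle(-\Delta+\lambda)w,G_\lambda\rangle=w(0)\,,\qquad w\in H^2\,.
\end{equation}
With the notation of [1], define
\begin{align*}
\bar D^1&:=\{\phi=\phireg+Q_\phi G\ :\ \phireg\in\bar H^1,\ Q_\phi\in\RE\}\simeq\bar H^1\oplus\RE\,,\\
\bar D^2_\alpha&:=\{\phi\in\bar D^1\ :\ \phireg\in\bar H^2,\ \phireg(0)=\alpha Q_\phi\}\,,
\end{align*}
and $D^1:=\bar D^1\cap L^2$, $D^2_\alpha:=\bar D^2_\alpha\cap L^2$. The Laplacian with a point interaction is $\Delta_\alpha\phi:=\Delta\phireg$, with domain $D^2_\alpha$.

Fix $\lambda>0$ such that $\gamma:=\alpha+\sqrt\lambda/4\pi>0$, and put
$$
\phi_\lambda:=\phi-Q_\phi G_\lambda=\phireg+Q_\phi(G-G_\lambda)\,.
$$
The map $\phi\mapsto(\phi_\lambda,Q_\phi)$ is an isomorphism of $\bar D^1$ onto $\bar H^1\oplus\RE$. It takes $D^1$ onto $H^1\oplus\RE$, and this defines the Hilbert structure of $D^1$. In particular $H^1\subset D^1$ continuously, and $D^1$ is continuously and densely embedded both in $\bar D^1$ and in $L^2$. By (2), $\phi\in D^2_\alpha$ if and only if $\phi_\lambda\in H^2$ and $\phi_\lambda(0)=\gamma Q_\phi$, and in that case
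\begin{equation}
(-\Delta_\alpha+\lambda)\phi=(-\Delta+\lambda)\phi_\lambda\,.
\end{equation}

We shall use three textbook facts about the generator $A$ of a strongly continuous group $T^t$ (see [11, chaps.~II and III]). The operator $\mu-A$ has a bounded, everywhere defined inverse for all large real $\mu$. Every bounded perturbation of $A$ generates a strongly continuous group. Finally,
\begin{equation}
T^t\psi=\psi+\int_0^tT^sA\psi\,ds\,,\qquad\psi\in D(A)\,.
\end{equation}

On the space $X:=D^1\oplus L^2$ of square integrable states consider
$$
W_\alpha:D^2_\alpha\oplus D^1\to X\,,\qquad W_\alpha(\phi,\dot\phi):=(\dot\phi,\Delta_\alpha\phi)\,.
$$
The following result is known (see [3]; the form in the proof is that of [12]).
\vv
{\bf Theorem 2.1.} {\it For every $\alpha\in\RE$, $W_\alpha$ generates a strongly continuous group $U^t_\alpha$ on $X$.}
\vv
{\it Proof.} The form
$$
b(\phi,\varphi):=\langle\nabla\phi_\lambda,\nabla\varphi_\lambda\rangle+\lambda\langle\phi_\lambda,\varphi_\lambda\rangle+\gamma\,Q_\phi Q_\varphi
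$$
is an equivalent scalar product on $D^1$, hence a closed, densely defined, positive definite form in $L^2$. By the representation theorem for such forms [13, \S VI.2], $b(\phi,\varphi)=\langle B\phi,B\varphi\rangle$ for a positive, boundedly invertible, self-adjoint $B$ with domain $D^1$.

For $\phi\in D^1$ and $f\in L^2$, the equation $B^2\phi=f$ means that $b(\phi,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in D^1=H^1+\RE G_\lambda$. For $\varphi\in H^1$ this says that $\phi_\lambda\in H^2$ and $(-\Delta+\lambda)\phi_\lambda=f$. For $\varphi=G_\lambda$ it then says, by (3), that $\gamma Q_\phi=\phi_\lambda(0)$. So $B^2=-\Delta_\alpha+\lambda$ by (4). By the spectral theorem
$$
\begin{pmatrix}\cos tB&B^{-1}\sin tB\\-B\sin tB&\cos tB\end{pmatrix}
$$
is a strongly continuous group on $X$, with generator $(\phi,\dot\phi)\mapsto(\dot\phi,-B^2\phi)$ on $D^2_\alpha\oplus D^1$. Adding the bounded operator $(\phi,\dot\phi)\mapsto(0,\lambda\phi)$ gives $W_\alpha$.\qed
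\vv
As noted in [1], the shift by $\lambda$ is not available for finite energy states, since $\bar D^1\not\subset L^2$.

\sect{III. THE OPERATOR $\bar W_\alpha$.}
On the space $\bar X:=\bar D^1\oplus L^2$ of finite energy states define
$$
\bar W_\alpha:\bar D^2_\alpha\oplus D^1\to\bar X\,,\qquad\bar W_\alpha(\phi,\dot\phi):=(\dot\phi,\Delta\phireg)\,.
$$
The embedding $X\subset\bar X$ is continuous and dense, and by definition
\begin{equation}
W_\alpha\subset\bar W_\alpha\,,\qquad D(\bar W_\alpha)\cap X=D(W_\alpha)\,.
\end{equation}

We split an arbitrary $\psi=(\phi,\dot\phi)\in\bar X$ into an element of $D(\bar W_\alpha)$ and an element of $X$. Write $\phireg=u+w$, with $\hat u$ supported in $|k|\le1$ and $\hat w$ in $|k|\ge1$. By Plancherel's theorem, and by the Cauchy--Schwarz inequality together with $\int_{|k|\le1}|k|^{-2}dk=4\pi$,
\begin{equation}
\|\Delta u\|_2+\|w\|_{H^1}+|u(0)|\le C\,\|\nabla\phireg\|_2\,.
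\end{equation}
Fix $\eta\in C_0^\infty$ with $\eta(0)=1$. Put $c:=\alpha Q_\phi-u(0)$ and
$$
L\psi:=(u+c\,\eta+Q_\phi G,\,0)\,,\qquad K\psi:=\psi-L\psi=(w-c\,\eta,\,\dot\phi)\,.
$$
The regular part $u+c\,\eta$ lies in $\bar H^2$ and equals $\alpha Q_\phi$ at the origin. Thus $L\psi\in D(\bar W_\alpha)$ and $\bar W_\alpha L\psi=(0,\Delta u+c\,\Delta\eta)$. By (7),
\begin{equation}
K\ \text{ and }\ \bar W_\alpha L\ \text{ are bounded linear maps from $\bar X$ to $X$.}
\end{equation}
We can therefore define, for $t\in\RE$ and $\psi\in\bar X$,
\begin{equation}
\bar U^t_\alpha\psi:=L\psi+U^t_\alpha K\psi+\int_0^tU^s_\alpha\bar W_\alpha L\psi\,ds\,,
\end{equation}
where the integrand is a continuous function with values in $X$.
\vv
{\bf Theorem 3.1.} {\it Let $\alpha\in\RE$. The operator $\bar W_\alpha$ is closed, and it is the closure of $W_\alpha$ in $\bar X$. It is the generator of a strongly continuous group on $\bar X=\bar D^1\oplus L^2$, namely the family $\bar U^t_\alpha$ given by {\rm(9)}. If $\phi_n\in D^1$ and $\phi_n\to\phi$ in $\bar D^1$, then for all $\dot\phi\in L^2$ and $t\in\RE$}
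$$
\bar U^t_\alpha(\phi,\dot\phi)=\lim_{n\to\infty}U^t_\alpha(\phi_n,\dot\phi)\quad\text{\it in }\bar X\,.
$$
{\it Proof.} By (8) and $L=\uno-K$, each $\bar U^t_\alpha$ is bounded on $\bar X$ and $t\mapsto\bar U^t_\alpha\psi$ is continuous. If $\psi\in X$, then $L\psi=\psi-K\psi\in D(W_\alpha)$ by (6). By (5) the integral in (9) is then $U^t_\alpha L\psi-L\psi$, so $\bar U^t_\alpha\psi=U^t_\alpha\psi$. Hence $\bar U^t_\alpha$ is the continuous extension of $U^t_\alpha$ from the dense subspace $X$. This gives both the group law and the limit formula.

Let $A$ be the generator of this group. If $\psi\in D(\bar W_\alpha)$, then $K\psi=\psi-L\psi\in D(W_\alpha)$, again by (6). So (9) is differentiable at $t=0$, with derivative $W_\alpha K\psi+\bar W_\alpha L\psi=\bar W_\alpha\psi$. Thus $\bar W_\alpha\subset A$.

Take $\mu>0$ so large that $\mu-A$ is boundedly invertible on $\bar X$ and $\mu-W_\alpha$ on $X$. The range of $\mu-\bar W_\alpha$ contains $(\mu-W_\alpha)D(W_\alpha)=X$. It is then all of $\bar X$, because for every $\psi\in\bar X$
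$$
\mu\psi=(\mu-\bar W_\alpha)L\psi+(\mu K+\bar W_\alpha L)\psi
$$
and the last term lies in $X$. The injective operator $\mu-A$ cannot be a proper extension of a surjective one. Hence $\bar W_\alpha=A$, which is closed.

Finally, $\mu-\bar W_\alpha$ is an isomorphism of $D(\bar W_\alpha)$, with the graph norm, onto $\bar X$, and it maps $D(W_\alpha)$ onto the dense subspace $X$. So $D(W_\alpha)$ is dense in the graph norm, i.e. $\bar W_\alpha$ is the closure of $W_\alpha$.\qed

\sect{IV. REMARKS.}
1. Being the continuous extension of $U^t_\alpha$, the flow does not depend on $\eta$ or on the frequency cut-off. The energy
$$
{\cal E}_\alpha(\phi,\dot\phi)=\tfrac12\left(\|\dot\phi\|_2^2+\|\nabla\phireg\|_2^2+\alpha Q_\phi^2\right)
$$
is continuous on $\bar X$, so its conservation by $U^t_\alpha$ (see [3]) passes to $\bar U^t_\alpha$.
\vv
2. For $\alpha=0$ the proof in [1] uses a splitting $\bar W_0=\bar W_{(0)}\times0$ relative to $\bar X\simeq(\bar H^1\oplus L^2)\oplus\RE$, the last coordinate being $Q_\phi$. However $\bar W_0(0,G_\lambda)=(G_\lambda,0)$ and $Q_{G_\lambda}=1$. So $Q_\phi$ is not conserved, and $\bar W_0$ is only triangular in this decomposition. That argument therefore needs an additional step controlling $Q_\phi$. Formula (9) covers $\alpha=0$ with no such step.
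\vv
3. The same proof works for distinct centres $y_1,\dots,y_n$, with
$$
\phi=\phireg+\sum_jQ_jG(\cdot-y_j)\,,\qquad\phireg(y_i)=(\Theta Q)_i\,,
$$
where $\Theta$ is any real symmetric matrix; positive $\Theta$ are treated in [6]. In section II, $\gamma$ becomes the matrix with entries $\Theta_{ij}+(G-G_\lambda)(y_i-y_j)$. It is positive definite for large $\lambda$, since its diagonal entries tend to $+\infty$ and the others stay bounded. In section III, $c\,\eta$ becomes $\sum_j((\Theta Q)_j-u(y_j))\,\eta_j$, with $\eta_j\in C_0^\infty$ and $\eta_j(y_i)=\delta_{ij}$. Then (6) and (8) still hold, and the proof of theorem 3.1 is unchanged.

\vskip 30pt
\centerline{\sf REFERENCES}
\begin{enumerate}

\item M. Bertini, D. Noja, A. Posilicano: Wave Equations with Point Interactions in Finite Energy Spaces. {\it J. Math. Phys.} {\bf 42} (2001), 2184-2202; arXiv:math-ph/0010047

\item S. Albeverio, F. Gesztesy, R. H\o egh-Krohn, H. Holden: {\it Solvable Models in Quantum Mechanics.} New York: Springer-Verlag 1988

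\item D. Noja, A. Posilicano: The Wave Equation with One Point Interaction and the (Linearized) Classical Electrodynamics of a Point Particle. {\it Ann. Inst. Henri Poincar\'e} {\bf 68} (1998), 351-377

\item B. Weiss: Abstract Vibrating Systems. {\it J. Math. Mech.} {\bf 17} (1967), 241-255

\item T. Kato: Scattering Theory with Two Hilbert Spaces. {\it J. Funct. Anal.} {\bf 1} (1967), 342-369

\item A. Posilicano: Singular Perturbations of Abstract Wave Equations. {\it J. Funct. Anal.} {\bf 223} (2005), 259-310; arXiv:math/0403386

\item D. Noja, A. Posilicano: Wave Equations with Concentrated Nonlinearities. {\it J. Phys. A} {\bf 38} (2005), 5011-5022; arXiv:math-ph/0411060

\item E. Kopylova: On Global Attraction to Stationary States for Wave Equations with Concentrated Nonlinearities. arXiv:1611.04463

\item P. G\'erard: The Cauchy Problem for the Gross-Pitaevskii Equation. {\it Ann. Inst. Henri Poincar\'e Anal. Non Lin\'eaire} {\bf 23} (2006), 765-779

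\item C. Gallo: The Cauchy Problem for Defocusing Nonlinear Schr\"odinger Equations with Non-Vanishing Initial Data at Infinity. {\it Comm. Partial Differential Equations} {\bf 33} (2008), 729-771

\item K.-J. Engel, R. Nagel: {\it One-Parameter Semigroups for Linear Evolution Equations.} New York: Springer-Verlag 2000

\item A. Teta: Quadratic Forms for Singular Perturbations of the Laplacian. {\it Publ. RIMS Kyoto Univ.} {\bf 26} (1990), 803-817

\item T. Kato: {\it Perturbation Theory for Linear Operators.} Berlin: Springer-Verlag 1966

\end{enumerate}
\end{document}
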